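# The number of coarsest semigraphoids and the denominators of structural imsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hemmecke, Morton, Shiu, Sturmfels and Wienand answered two questions of Studený by exhibiting a coarsest semigraphoid that is not submodular and a structural imset that is not combinatorial. We determine the extent of both failures, up to constant factors in the exponent. On $n$ variables there are $2^{\Theta(n^{3/2}2^n)}$ coarsest semigraphoids, and almost none of them is submodular. The least multiplier that makes a structural imset combinatorial is $2^{\Theta(2^n)}$ in the worst case. The proofs use no computer calculation.

## 1. Introduction

Let $V$ be an $n$-element set. We write unions by juxtaposition. A *statement* is a symbol $(ij|K)=(ji|K)$, where $i,j\in V$ are distinct and $K\subseteq V\setminus ij$. There are $\gamma_n=\binom n2 2^{n-2}$ statements. A *semigraphoid* is a set $M$ of statements such that
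$$(il|K),\ (ij|Kl)\in M\quad\Longrightarrow\quad (ij|K),\ (il|Kj)\in M .$$

A semigraphoid is *coarsest* if it is maximal among those that do not contain every statement. By [3], these correspond to the coarsest nontrivial fans that coarsen the reflection arrangement of $S_n$. A semigraphoid is *irreducible* if, for some statement $z$, it is maximal among those omitting $z$. These are the meet-irreducible elements of the semigraphoid lattice. Every coarsest semigraphoid is irreducible.

The *elementary imsets* are the vectors
$$\delta(ij|K)=e_{Kij}+e_K-e_{Ki}-e_{Kj}\in\mathbb Z^{2^V}.$$
A function $f:2^V\to\mathbb R$ is *supermodular* if $\langle f,\delta(\theta)\rangle\ge0$ for every statement $\theta$. For any $f$, put
$$Z(f)=\{\theta:\langle f,\delta(\theta)\rangle=0\}.$$
A semigraphoid is *submodular* if it equals $Z(f)$ for a supermodular $f$, or equivalently for the submodular function $-f$.

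An integer vector is a *structural imset* if it is a nonnegative real combination of elementary imsets. It is *combinatorial* if it is a nonnegative integer combination of them. For a structural imset $b$, let $\mu(b)$ be the least positive integer $k$ such that $kb$ is combinatorial. Put $\mu_n=\sup_b\mu(b)$. The semigraphoid semigroup is normal, in the sense of [1], exactly when $\mu_n=1$.

### Previous results

Studený [2, Questions 4 and 7] asked whether every coarsest semigraphoid is submodular and whether $\mu_n=1$. Both hold for $n\le4$. Hemmecke, Morton, Shiu, Sturmfels and Wienand [1, Theorems 3.1 and 4.1] disproved both for $n=5$. They gave one non-submodular coarsest semigraphoid and one imset with $\mu(b)=2$.

Bruns, Hemmecke, Ichim, Köppe and Söger [4] later computed the Hilbert basis of the imset cone for $n=5$, which has 1300 elements. Boege, Bolt and Studený [5] computed coatoms and irreducible elements of several related lattices on four variables.

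For general $n$, estimates are known on the submodular side. Let $t_n$ be the number of rays of the submodular cone. Every submodular coarsest semigraphoid comes from such a ray. Haiman and Yao [6] proved $t_n\le n^{2^{n+1}}$. Loho, Padrol and Poullot [7] proved $2^{2^{n-2}}\le t_n\le n^{2^n}$ for large $n$.

I know of no earlier asymptotic estimate for the number of coarsest semigraphoids beyond the trivial bound $2^{\gamma_n}$, and of no earlier proof that $\mu_n$ is unbounded.

### New results

**Theorem A.** Let $c_n'$, $c_n$ and $c_n''$ be the numbers of non-submodular coarsest, coarsest, and irreducible semigraphoids on $n$ variables. For $n\ge20$,
$$2^{-19}\,n^{3/2}2^n\ \le\ \log_2c_n'\ \le\ \log_2c_n\ \le\ \log_2c_n''\ \le\ 3\,n^{3/2}2^n .$$
The proportion of coarsest semigraphoids that are submodular is at most $2^{-\Omega(n^{3/2}2^n)}$.

**Theorem B.** For $n\ge8$,
$$2^{n-8}\le\log_2\mu_n\le2^n .$$
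More precisely, there is a structural imset $b$ such that every positive integer $k$ for which $kb$ is combinatorial is divisible by $2^{2^{n-8}}$.

For comparison, the total number of semigraphoids is $2^{\Theta(n^22^n)}$, since every set of statements $(ij|K)$ with $|K|$ even is a semigraphoid. The constants in the two theorems are not optimized.

The encoding in Section 3 is in the spirit of the fingerprint method of Kleitman and Winston [8]. Independent choices on faces of the cube were used by Boege and Kahle [9] to count gaussoids. Section 5 uses the reflected Gray code, and it glues set functions by adding large terms, much as in [7].

## 2. Preliminaries

Orient the edges of a Boolean cube upwards, as $K\to Kj$. A *2-path* $K\to Kl\to Klj$ has the *companion* $K\to Kj\to Klj$. Call a subgraph of the cube *closed* if it contains the companion of each of its 2-paths.

For a set $M$ of statements and $i\in V$, let $G_i(M)$ be the graph on $2^{V\setminus i}$ with an edge $K\to Kj$ for each $(ij|K)\in M$. The axiom says exactly that **$M$ is a semigraphoid if and only if every $G_i(M)$ is closed.**

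Since adjacent transpositions generate the symmetric group, we have the following rule.

**Path rule.** If a closed graph contains a directed path from $A$ to $B$, then it contains every edge of the interval $[A,B]$.

We write $(i,Y|K)$ for the set of statements that correspond to the edges of the interval $[K,KY]$ in $G_i$.

We shall also use the quartic relation of [1]:
$$
\begin{aligned}
&\delta(12|34)+\delta(34|12)+\delta(13|\emptyset)+\delta(24|\emptyset)\\
&\qquad=\delta(13|24)+\delta(24|13)+\delta(12|\emptyset)+\delta(34|\emptyset).
\end{aligned}\tag{1}
$$
It holds because
$$\delta(12|34)+\delta(34|12)-\delta(12|\emptyset)-\delta(34|\emptyset)=2e_{1234}-\sum_{i<j<k} e_{ijk}+\sum_i e_i-2e_\emptyset$$
is symmetric in $1,2,3,4$.

## 3. The upper bound in Theorem A

Put $d=n-1$ and $Q=2^d$. We encode irreducible semigraphoids injectively and then count the codes.

### The code

Let $M$ be irreducible. Fix a statement $z$ such that $M$ is maximal among the semigraphoids omitting $z$. For $i\in V$ and $K\subseteq V\setminus i$, define
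$$\mathrm{In}_i(K)=\{j\in K:(ij|K\setminus j)\in M\},\qquad \mathrm{Out}_i(K)=\{l\notin Ki:(il|K)\in M\}.$$
Call the smaller of these sets the *short side* at $(i,K)$ and the other the *long side*. In a tie, $\mathrm{In}_i(K)$ is the short side.

A *flag* is a triple $(i,K,x)$ with $K\subseteq V\setminus i$ and $x\in V\setminus i$. It is *active* if $x\in\mathrm{In}_i(K)\cup\mathrm{Out}_i(K)$. Suppose exactly one of $x,y\in V\setminus i$ lies in $K$, and put $K'=K\triangle\{x,y\}$. Closedness of $G_i(M)$ says that
$$(i,K,x),(i,K,y)\text{ are both active}\iff(i,K',x),(i,K',y)\text{ are both active}.\tag{2}$$

For each $i$, fix a bijection $\rho_i:2^{V\setminus i}\to\{1,\dots,Q\}$, the same for all $M$. Define a set $\Phi(M)$ of flags as follows. For each $(i,K)$ and each $x$ in its short side, choose $y$ in its long side so that $K'=K\triangle\{x,y\}$ has the least value of $\rho_i$. Put $(i,K',x)$ and $(i,K',y)$ into $\Phi(M)$. By (2), all flags in $\Phi(M)$ are active.

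The *code* of $M$ consists of $z$, the set $\Phi(M)$, and one bit for each $(i,K)$ recording which side is short.

**Lemma 1.** Distinct irreducible semigraphoids have distinct codes.

*Proof.* The code determines every short side. Suppose, for example, that $\mathrm{In}_i(K)$ is short. Then $x\in K$ belongs to it if and only if, for some $y\notin Ki$, both $(i,K\triangle\{x,y\},x)$ and $(i,K\triangle\{x,y\},y)$ lie in $\Phi(M)$. Necessity is the construction, and sufficiency is (2). The case of $\mathrm{Out}_i(K)$ is symmetric.

Now let $M$ and $M'$ have the same code. At every vertex, the graphs $G_i(M)$ and $G_i(M')$ have the same incoming edges or the same outgoing edges. So every 2-path in their union lies entirely in one of them, and the union is closed. Thus $M\cup M'$ is a semigraphoid omitting $z$. Maximality gives $M=M'$. ∎

### Counting the codes

Define
$$w(M)=\sum_{(i,K,x)\in\Phi(M)}\rho_i(K).$$
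Choose the bijections $\rho_i$ uniformly at random. The expected minimum of $\rho_i$ over $b\ge1$ distinct sets is $(Q+1)/(b+1)$. So a pair $(i,K)$ whose sides have sizes $a\le b$ contributes at most
$$2a\,\frac{Q+1}{b+1}\le2Q$$
to the expectation of $w(M)$, because $b\le Q$. There are $nQ$ such pairs. Hence we can fix the $\rho_i$ so that the average of $w(M)$ over all irreducible $M$ is at most $2nQ^2$.

For each $r\in\{1,\dots,Q\}$, exactly $nd$ flags $(i,K,x)$ have $\rho_i(K)=r$. For any $\tau>0$, convexity of the exponential and Lemma 1 give
$$c_n''\,e^{-2\tau nQ^2}\le\sum_Me^{-\tau w(M)}\le\gamma_n2^{nQ}\prod_{r\ge1}(1+e^{-\tau r})^{nd}\le\gamma_n2^{nQ}e^{nd/\tau}.$$
The last step uses $\sum_{r\ge1}e^{-\tau r}\le1/\tau$.

Take $\tau=\sqrt{d/2}\,/Q$. Since $\log_2\gamma_n\le nQ$, we get
$$\log_2c_n''\le2nQ+\frac{2\sqrt2}{\ln2}\,nQ\sqrt d\le\Big(\frac1{\sqrt n}+\frac{\sqrt2}{\ln2}\Big)n^{3/2}2^n\le3n^{3/2}2^n$$
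for all $n\ge2$.

## 4. The lower bound in Theorem A

We construct many proper semigraphoids, any two of which together generate all statements. There are three steps.

### Step 1. A large family with pairwise conflicts

**Lemma 2.** Let $k,m\ge2$ and $|N|=k+m^2+m$. There are a family $\mathcal F$ of semigraphoids on $N$ and a set $E$ of pairs $(j,K)$, with $K\subseteq N\setminus j$ and $|K|$ even, that have the following properties. Call a statement $(ij|K)$ a *trigger* if $(j,K)\in E$.

1. No member of $\mathcal F$ contains a trigger.
2. Every semigraphoid containing two distinct members of $\mathcal F$ contains a trigger.
3. $\log_2|\mathcal F|\ge km\,2^{|N|-6}$.

*Proof.* Partition $N$ into sets $I,J,R$, where $|I|=k$ and
$$J=\{j_{\alpha\beta}:\alpha,\beta\in\mathbb Z_m\},\qquad R=\{l_\alpha:\alpha\in\mathbb Z_m\}.$$
Put $\sigma(j_{\alpha\beta})=\sigma(l_\alpha)=\alpha$ and $\pi(j_{\alpha\beta})=l_\beta$. For $Y\subseteq JR$, put $\sigma(Y)=\sum_{y\in Y}\sigma(y)$. The *type* of $Y$ is $(|Y\cap J|,|Y\cap R|)$ modulo 2.

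Consider the pairs $(B,j)$ in which $B\subseteq JR$ has type $(0,0)$, $j\in J\setminus B$, and $\pi(j)\notin B$. There are $m^2\,2^{m^2-2}\,2^{m-2}$ of them. Choose $\sigma_0\in\mathbb Z_m$ so that at least $m\,2^{m^2+m-4}$ of them satisfy $\sigma(B)=\sigma_0$, and call these pairs *slots*.

Two distinct slots $(B,j)$ and $(B',j')$ are *mates* if $Bj=B'j'$. In that case $j\ne j'$ and $\sigma(j)=\sigma(j')$, so
$$\pi(j)\ne\pi(j').\tag{3}$$
Also $\pi(j')\notin B$, since $B\cap R=B'\cap R$.

For a set $A$ of slots, let $H_A$ be the graph on $2^{JR}$ consisting of:

- (a) the edge $B\to Bj$, for each slot $(B,j)\in A$;
- (b) the edge $Bj\to Bj\pi(j)$, for each slot $(B,j)\notin A$;
- (c) the path $B\to B\pi(j')\to Bj\pi(j')$, for each pair of mates $(B,j)\in A$ and $(B',j')\notin A$.

*The graph $H_A$ is closed.* Vertices of type $(0,0)$ have no incoming edges, and vertices of type $(1,1)$ have no outgoing edges. A 2-path through a vertex of type $(1,0)$ consists of an edge (a) and an edge (b) that come from mates. Its companion is listed in (c).

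A vertex $Y$ of type $(0,1)$ has at most one incoming edge, because the added element $l\in R$ must satisfy $\sigma(l)=\sigma(Y)-\sigma_0$. So every 2-path through $Y$ is one of the paths (c). Its companion consists of an edge (a) and an edge (b).

*Special edges.* To each slot $(B,j)$ associate the *special edge* $B\pi(j)\to Bj\pi(j)$. No $H_A$ contains it. Otherwise it would be the second edge of a path (c), and the same computation of $\sigma$ shows that this path starts at $B$. Then $(B,j)$ would have a mate with $\pi(j')=\pi(j)$, contrary to (3).

On the other hand, if $(B,j)\in A\setminus A'$, then $H_A\cup H_{A'}$ contains $B\to Bj\to Bj\pi(j)$. So any closed graph containing $H_A\cup H_{A'}$ contains the special edge of $(B,j)$.

*The family.* For each $i\in I$ and each $X\subseteq I\setminus i$ of odd size, choose a set $A(i,X)$ of slots. Put
$$M=\{(ix|XY):\ i\in I,\ X\subseteq I\setminus i,\ |X|\text{ odd},\ (Y\to Yx)\in H_{A(i,X)}\}.$$
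For $i\in I$, the graph $G_i(M)$ is a disjoint union of copies of the closed graphs $H_{A(i,X)}$. For $x\in JR$, every edge of $G_x(M)$ goes from a set meeting $I$ in an odd number of elements to one meeting $I$ in an even number. So $G_x(M)$ has no 2-paths. Thus $M$ is a semigraphoid.

Let $\mathcal F$ consist of all these $M$, and put
$$E=\{(j,XB\pi(j)):X\subseteq I,\ |X|\text{ odd},\ (B,j)\text{ a slot}\}.$$
The sets $XB\pi(j)$ have even size. The two facts about special edges give properties 1 and 2, and they show that different choices give different semigraphoids. There are $k2^{k-2}$ pairs $(i,X)$, which gives property 3. ∎

### Step 2. Reducing all triggers to one statement

Let $W=N\cup\{p,q,r,a,b\}$, with five new variables, and let $z=(pr|\emptyset)$. For $M\in\mathcal F$, let $M^+$ consist of:

- $(ij|Kp)$ for all $(ij|K)\in M$;
- $(jp|K)$ for all $(j,K)\in E$;
- $(pq|K)$ for all $K\subseteq N$ of even size, and $(pr|Kq)$ for all $K\subseteq N$ of odd size;
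- the statements $(r,N|\emptyset)$;
- $(pa|\emptyset)$, $(rb|\emptyset)$, $(pr|ab)$ and $(ab|pr)$.

The last four statements form a copy of the non-submodular semigraphoid of [1, Section 2].

**Lemma 3.**

1. Each $M^+$ is a semigraphoid omitting $z$.
2. If $M_1\ne M_2$, every semigraphoid containing $M_1^+\cup M_2^+$ contains $z$.
3. Every submodular semigraphoid containing some $M^+$ contains $z$.

Parts 2 and 3 hold on any ground set containing $W$.

*Proof.* 1. Clearly $z\notin M^+$. We check that each graph is closed.

In $G_p$, $G_q$, $G_a$ and $G_b$, every edge starts at a set of even size, so there are no 2-paths. The graph $G_r$ consists of the interval $[\emptyset,N]$ and edges of the forms $Kq\to Kqp$, $\emptyset\to b$ and $ab\to abp$. None of these extra edges lies in a 2-path.

For $j\in N$, the graph $G_j$ consists of a copy of $G_j(M)$ on the sets $Kp$, the edges $K\to Kr$, and the edges $K\to Kp$ with $(j,K)\in E$. A vertex $K\subseteq N\setminus j$ has no incoming edge, and $Kr$ has no outgoing edge. If $(j,K)\in E$, then $Kp$ has no outgoing edge, because $M$ contains no trigger. So all 2-paths lie in the closed copy of $G_j(M)$.

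2. Let $P$ be a semigraphoid containing $M_1^+\cup M_2^+$. The statements $(ij|K)$ on $N$ with $(ij|Kp)\in P$ form a semigraphoid containing $M_1\cup M_2$. By Lemma 2, $P$ contains some $(ij|Kp)$ with $i\in N$ and $(j,K)\in E$. In particular $|K|$ is even. Now apply the path rule four times:

- In $G_j(P)$, the path $K\to Kp\to Kpi$ gives $(jp|Ki)$.
- In $G_p(P)$, the path $Ki\to Kij\to Kijq$ gives $(pq|Ki)$.
- In $G_p(P)$, the path $Ki\to Kiq\to Kiqr$ gives $(pr|Ki)$.
- In $G_r(P)$, a path from $\emptyset$ to $Ki$, followed by $Ki\to Kip$, gives $(pr|\emptyset)$.

3. Let $f$ be supermodular with $M^+\subseteq Z(f)$. Apply (1) with $(1,2,3,4)=(p,r,a,b)$. The left side is orthogonal to $f$. Each term on the right pairs nonnegatively with $f$, so each pairs to zero. One of these terms is $\delta(z)$. ∎

### Step 3. Making one statement generate everything

Let $S=\{s,t,u,v\}$ consist of four further variables, and put $V=W\cup S$. For $x\in S$, write $x'=u$ if $x\ne u$, and $u'=v$. Let $D$ consist of:

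- (D1) $(ps|r)$ and $(st|p)$;
- (D2) all $(xy|T)$ with $x,y\in S$ and $\emptyset\ne T\subseteq S\setminus xy$;
- (D3) the statements $(x,W|x')$ for each $x\in S$;
- (D4) the statements $(u,tv|Ws)$, together with $(tv|W)$, $(st|Wuv)$ and $(sv|Wtu)$;
- (D5) all $(ij|KS)$ with $i,j\in W$ and $K\subseteq W\setminus ij$.

**Lemma 4.**

1. If $P$ is a semigraphoid on $W$ omitting $z$, then $P\cup D$ is a semigraphoid on $V$ omitting $z$.
2. A semigraphoid on $V$ containing $D\cup\{z\}$ contains every statement.

*Proof.* 1. Clearly $z\notin D$. First let $i\in W$. Apart from (D1), the graph $G_i(P\cup D)$ has three vertex-disjoint parts:

- the closed graph $G_i(P)$;
- the full interval $[S,V\setminus i]$;
- the edges $Kx'\to Kx'x$, for $K\subseteq W\setminus i$ and $x\in S$.

The third part has no 2-paths, since its tails contain one element of $S$ and its heads contain two. For $i=p$, (D1) adds the edge $r\to rs$. Its tail has no incoming edge, because $z\notin P$, and its head has no outgoing edge. So $G_i$ is closed.

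Now let $x\in S$. In $G_x$, (D2) gives all edges between nonempty subsets of $S\setminus x$, which form a closed graph. The statements (D3) give the interval $[x',Wx']$. These two parts share only the vertex $x'$, which has no incoming edge. The edges given by (D4) are:

| Graph | Edges |
|---|---|
| $G_u$ | the interval $[Ws,Wstv]$ |
| $G_s$ | $Wuv\to Wtuv,\quad Wtu\to Wtuv$ |
| $G_t$ | $W\to Wv,\quad Ws\to Wsu,\quad Wsv\to Wsuv,\quad Wuv\to Wsuv$ |
| $G_v$ | $W\to Wt,\quad Ws\to Wsu,\quad Wst\to Wstu,\quad Wtu\to Wstu$ |

The first row is closed, and the other rows have no 2-paths. The row for $G_x$ avoids the vertex $Wx'$, so it is vertex-disjoint from the earlier parts. Finally, (D1) gives the isolated edges $r\to rp$ and $p\to pt$ in $G_s$, and the isolated edge $p\to ps$ in $G_t$. So $G_x$ is closed.

2. We use the path rule throughout. In $G_p$, the path $\emptyset\to r\to rs$ gives $(ps|\emptyset)$. In $G_s$, the path $\emptyset\to p\to pt$ then gives $(st|\emptyset)$.

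By (D2), $G_s$ now has a path from $\emptyset$ to $tuv$. This gives $(sx|\emptyset)$ for $x=t,u,v$. By (D2) again, each $G_x$ with $x\in S$ contains $[\emptyset,S\setminus x]$. By (D3), it therefore contains $[\emptyset,Wx']$.

In particular, each of these four graphs has a path from $\emptyset$ to $W$, and $G_s$ supplies the statement $(su|W)$. We continue these paths to the top vertex.

- In $G_u$, use $W\to Ws$ and then the interval $[Ws,Wstv]$. So every statement $(uy|K)$ is present.
- In $G_t$, use $W\to Wv\to Wuv\to Wsuv$. So every statement $(ty|K)$ is present.
- In $G_v$, use $W\to Wt\to Wtu\to Wstu$. So every statement $(vy|K)$ is present.
- In $G_s$, all edges adding $t$, $u$ or $v$ are now available. So every statement $(sy|K)$ is present.

For $i\in W$, the graph $G_i$ therefore has a path from $\emptyset$ to $S$. By (D5), this path continues to $V\setminus i$. Hence all statements are present. ∎

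### Completion of the proof of Theorem A

For each $M\in\mathcal F$, the semigraphoid $M^+\cup D$ omits $z$. Extend it to a coarsest semigraphoid $\widehat M$. By Lemma 4(2), $z\notin\widehat M$. By Lemma 3(2), the $\widehat M$ are pairwise distinct. By Lemma 3(3), none of them is submodular. Since $n=|N|+9$, we obtain
$$\log_2c_n'\ge km\,2^{n-15}\qquad\text{whenever }n=k+m^2+m+9\text{ and }k,m\ge2.$$

For $n\ge20$, take $m=\lfloor\sqrt n/2\rfloor$. Then $m\ge2$, $m\ge\sqrt n/3$, and
$$k\ge\frac{3n}4-\frac{\sqrt n}2-9\ge\frac{3n}{16}.$$
Thus $km\ge n^{3/2}/16$, which proves the lower bound.

Finally, a set $Z(f)$ is determined by the linear span of its elementary imsets, and hence by at most $2^n$ of its members. So the number of submodular semigraphoids is at most
$$\sum_{j\le2^n}\binom{\gamma_n}{j}\le\Big(\frac{e\gamma_n}{2^n}\Big)^{2^n}\le n^{2^{n+1}}$$
(compare [6]). Dividing by the lower bound for $c_n$ gives the assertion about the proportion. ∎

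## 5. Proof of Theorem B

### The upper bound

By Carathéodory's theorem, a structural imset $b$ is a nonnegative combination of $r\le2^n$ linearly independent elementary imsets. Choose a nonzero $r\times r$ minor of their matrix, and let $k$ be its absolute value. Each elementary imset has Euclidean norm 2, so Hadamard's inequality gives $k\le2^r$. By Cramer's rule, the coefficients of $kb$ are integers. Hence $\mu(b)\le2^{2^n}$.

For the lower bound, we build a face of the imset cone whose equations contain a long chain of doublings. Write $\Delta_if(K)=f(Ki)-f(K)$ and $\Delta_{ij}f(K)=\langle f,\delta(ij|K)\rangle$.

### Two functions on six variables

In this section, let $S=\{1,2,3,4,s,t\}$. For $a\in S$, let $x_a$ be the function on $2^S$ that indicates whether a set contains $a$. Write $x\vee y=x+y-xy$. Define
$$h_s=(x_1\vee x_2)(x_3\vee x_4),\qquad h_t=x_2(x_1\vee x_3),$$
$$g_1=x_1x_2x_3+x_1x_2x_4+x_3x_4,$$
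$$g_2=2x_1x_2x_3+x_1x_2x_4+2x_1x_3x_4+x_2x_3x_4-2x_1x_2x_3x_4.$$
For $\lambda\in\{1,2\}$, put
$$F_\lambda=x_sh_s+\lambda x_th_t+g_\lambda .$$

**Lemma 5.** The function $F_\lambda$ is supermodular. If $f:2^S\to\mathbb R$ satisfies $Z(F_\lambda)\subseteq Z(f)$, then
$$\Delta_sf=\alpha h_s+\text{const},\qquad\Delta_tf=\beta h_t+\text{const}$$
for real numbers $\alpha,\beta$ with $\beta=\lambda\alpha$.

*Proof.* The functions $\Delta_sF_\lambda=h_s$ and $\Delta_tF_\lambda=\lambda h_t$ are nondecreasing. So the second differences involving $s$ or $t$ are nonnegative. The others are read from this table.

| $ij$ | $\Delta_{ij}h_s$ | $\Delta_{ij}h_t$ | $\Delta_{ij}g_1$ | $\Delta_{ij}g_2$ |
|---|---|---|---|---|
| 12 | $-(x_3\vee x_4)$ | $1-x_3$ | $x_3+x_4$ | $2x_3+x_4-2x_3x_4$ |
| 34 | $-(x_1\vee x_2)$ | $0$ | $1$ | $2x_1+x_2-2x_1x_2$ |
| 13 | $(1-x_2)(1-x_4)$ | $-x_2$ | $x_2$ | $2(x_2\vee x_4)$ |
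| 24 | $(1-x_1)(1-x_3)$ | $0$ | $x_1$ | $x_1+x_3-2x_1x_3$ |
| 14 | $(1-x_2)(1-x_3)$ | $0$ | $x_2$ | $x_2+2x_3-2x_2x_3$ |
| 23 | $(1-x_1)(1-x_4)$ | $1-x_1$ | $x_1$ | $2x_1+x_4-2x_1x_4$ |

Only three entries can be negative. They are compensated by the inequalities
$$\Delta_{12}g_\lambda\ge x_3\vee x_4,\qquad \Delta_{34}g_\lambda\ge x_1\vee x_2,\qquad\Delta_{13}g_\lambda\ge\lambda x_2.$$
So $F_\lambda$ is supermodular.

Now suppose $Z(F_\lambda)\subseteq Z(f)$. Then $\Delta_sf$ is constant along every edge of the cube $2^{S\setminus s}$ along which $h_s$ is constant. The two level sets of $h_s$ are a down-set and an up-set, so each is connected. Hence $\Delta_sf=\alpha h_s+\text{const}$. In the same way, $\Delta_tf=\beta h_t+\text{const}$. Up to a linear function of $x_s$ and $x_t$, we therefore have
$$f=\alpha x_sh_s+\beta x_th_t+g,$$
where $g$ depends only on $x_1,\dots,x_4$.

*Case $\lambda=1$.* The set $Z(F_1)$ contains $(12|\emptyset)$, $(13|\emptyset)$, $(12|3s)$ and $(13|2t)$. Thus
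$$\Delta_{12}g(\emptyset)=\Delta_{13}g(\emptyset)=0,\qquad\Delta_{12}g(3)=\alpha,\qquad\Delta_{13}g(2)=\beta.$$
The identity $\delta(12|\emptyset)+\delta(13|2)=\delta(13|\emptyset)+\delta(12|3)$ gives $\beta=\alpha$.

*Case $\lambda=2$.* The set $Z(F_2)$ contains $(12|\emptyset)$, $(34|\emptyset)$, $(13|\emptyset)$, $(24|\emptyset)$ and $(24|13)$. So these five statements lie in $Z(g)$. It also contains $(12|34s)$, $(34|12s)$ and $(13|24t)$, so
$$\Delta_{12}g(34)=\Delta_{34}g(12)=\alpha,\qquad\Delta_{13}g(24)=\beta.$$
Pairing (1) with $g$ gives $2\alpha=\beta$. ∎

### A path through the cube

Let $K_0,\dots,K_{2^d-1}$ be a Hamiltonian path in the undirected cube $2^N$, where $|N|=d$. Call the edge $\{K_k,K_{k+1}\}$ a *$t$-link* if $k$ is even and an *$s$-link* if $k$ is odd.

**Lemma 6.** For every $d\ge1$ there are such a path and functions $\eta_s,\eta_t:2^N\to\mathbb R$ with the following property. For $x\in\{s,t\}$ and every edge $K\to Ky$, we have $\eta_x(Ky)\ge\eta_x(K)$, with equality exactly when the edge is an $x$-link.

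*Proof.* For $d=1$, take $\eta_t=0$ and $\eta_s(K)=|K|$.

To add a new element $y$, let $K^*$ be the last vertex of the path, and use the reflected path
$$K_0,\dots,K^*,K^*y,\dots,K_0y.$$
Reflected links keep their labels, and the new middle link is an $s$-link. Extend the functions by
$$\eta_t(Ky)=\eta_t(K)+1,\qquad \eta_s(Ky)=\begin{cases}\eta_s(K)+\varepsilon,&K\ne K^*,\\ \eta_s(K),&K=K^*.\end{cases}$$
The vertex $K^*$ lies on no $s$-link of the old path. So the required property holds for all sufficiently small $\varepsilon>0$. ∎

### The face

Let $V=N\sqcup S$ with $|N|=n-6$, and put $\nu=2^{n-8}$. The path of Lemma 6 has $4\nu$ vertices. Define integer-valued supermodular functions $f_0,\dots,f_{4\nu-1}$ on $2^S$ by
$$f_{2a}=2^aF_2,\qquad f_{2a+1}=2^{a+1}F_1\qquad(0\le a<\nu),$$
and $f_{4\nu-1-k}=f_k$ for $0\le k<2\nu$. Since $\Delta_sF_\lambda=h_s$ and $\Delta_tF_\lambda=\lambda h_t$, we have
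$$\Delta_xf_k=\Delta_xf_{k+1}\quad\text{whenever }\{K_k,K_{k+1}\}\text{ is an }x\text{-link}.\tag{4}$$

Put $\eta_a(K)=|K|$ for $a=1,2,3,4$. For $T\subseteq S$, define
$$F(K_kT)=f_k(T)+C\sum_{x\in T}\eta_x(K_k)+C'|K_k|^2 ,$$
where first $C$ and then $C'$ is chosen sufficiently large. The second differences of $F$ are of three kinds.

- Those with both indices in $S$ equal the corresponding second differences of the $f_k$.
- For $x\in S$ and $y\in N$, the difference $\Delta_{xy}F(KT)$ is zero by (4) if $\{K,Ky\}$ is an $x$-link. Otherwise it is positive, by the choice of $C$.
- Those with both indices in $N$ are positive, by the choice of $C'$.

Thus $F$ is supermodular, and this list describes $Z:=Z(F)$ exactly.

### The imset

For $\psi:2^V\to\mathbb R$, put $\psi_k(T)=\psi(K_kT)$ and
$$\alpha_k(\psi)=\Delta_s\psi_k(1234)-\Delta_s\psi_k(\emptyset),\qquad\beta_k(\psi)=\Delta_t\psi_k(1234)-\Delta_t\psi_k(\emptyset).$$
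Let $w\in\mathbb Z^{2^V}$ be the vector defined by $\langle\psi,w\rangle=\alpha_0(\psi)-\alpha_{4\nu-1}(\psi)$.

Suppose $Z\subseteq Z(\psi)$. Then Lemma 5 applies to each $\psi_k$, and its coefficients $\alpha,\beta$ are $\alpha_k,\beta_k$. Moreover $\beta_k=\beta_{k+1}$ across each $t$-link, and $\alpha_k=\alpha_{k+1}$ across each $s$-link. For $0\le a<\nu$, this gives
$$\alpha_{2a+2}=\alpha_{2a+1}=\beta_{2a+1}=\beta_{2a}=2\alpha_{2a}.$$
The same argument applies from the other end of the path. Hence
$$2^\nu\alpha_0=\alpha_{2\nu-1}=\alpha_{2\nu}=2^\nu\alpha_{4\nu-1},$$
and so $\langle\psi,w\rangle=0$.

It follows that $w$ lies in the real span of $\{\delta(\theta):\theta\in Z\}$. For a sufficiently large integer $C''$, the vector
$$b=w+C''\sum_{\theta\in Z}\delta(\theta)$$
is therefore a structural imset, and $\langle F,b\rangle=0$.

Suppose that $\kappa b=\sum_\theta m_\theta\,\delta(\theta)$ for a positive integer $\kappa$ and nonnegative integers $m_\theta$. Pairing with $F$ shows that $m_\theta=0$ for $\theta\notin Z$. Define
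$$\chi(K_kT)=\begin{cases}f_k(T),&k<2\nu,\\0,&k\ge2\nu.\end{cases}$$
For $\theta\in Z$, the number $\langle\chi,\delta(\theta)\rangle$ is zero unless $\theta$ comes from the middle link $\{K_{2\nu-1},K_{2\nu}\}$. In that case it is a value of $\pm2^\nu h_s$. So it is always divisible by $2^\nu$.

On the other hand, $\langle\chi,w\rangle=1$, and hence $\langle\chi,b\rangle\equiv1\pmod{2^\nu}$. Therefore
$$\kappa\equiv\langle\chi,\kappa b\rangle=\sum_{\theta\in Z}m_\theta\langle\chi,\delta(\theta)\rangle\equiv0\pmod{2^\nu}.$$
Since $\nu=2^{n-8}$, this proves Theorem B. ∎
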